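# A short proof of the nilpotence theorem for subdirect products of graphs of abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a finitely presented full subdirect product of groups $G_1,\dots,G_n$, each acting faithfully and minimally on a tree with abelian vertex stabilisers and cyclic edge stabilisers. We give a short, elementary proof that every quotient $G_i/(S\cap G_i)$ is virtually nilpotent. For cyclic subgroup separable $G_i$ with free abelian vertex groups, this is the main theorem of Casals-Ruiz and Lopez de Gamiz Zearra. Our proof needs neither of these two hypotheses.

## 1. Introduction

A subgroup $S\le G=G_1\times\dots\times G_n$ is *subdirect* if it projects onto every factor. In that case $L_i=S\cap G_i$ is normal in $G_i$, and we put $L=L_1\times\dots\times L_n\le S$. The subgroup $S$ is *full* if every $L_i$ is non-trivial. Actions on trees are without inversions, and the trivial group counts as cyclic.

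**Theorem 1.** *For $1\le i\le n$, let $G_i$ be a finitely generated group acting minimally on a tree $T_i$ with abelian vertex stabilisers and cyclic edge stabilisers. Let $S\le G=G_1\times\dots\times G_n$ be a finitely presented subdirect product such that each $L_i$ acts non-trivially on $T_i$. Then $G/L$ is virtually nilpotent.*

*In particular, there is a series $S_0=M_0\lhd M_1\lhd\dots\lhd M_k$ with abelian quotients, where $S_0$ has finite index in $S$ and $M_k$ has finite index in $G$. Each $M_j$ can be taken maximal among the subgroups of $M_k$ in which $M_{j-1}$ is normal with abelian quotient.*

If the actions are faithful, the hypothesis on the $L_i$ says exactly that $S$ is full.

### Previous results

Baumslag and Roseblade [BR] showed that $G/L$ is finite for two free factors, and Miller [Mi] gave a short proof. For any number of factors, virtual nilpotence of $G/L$ is due to Bridson and Miller [BM] for free and surface groups, and to Bridson, Howie, Miller and Short [BHMS] for limit groups. Limit groups over Droms right-angled Artin groups are treated in [Lo].

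Casals-Ruiz and Lopez de Gamiz Zearra study the class $\mathcal G$ of cyclic subgroup separable graphs of free abelian groups with cyclic edge groups that act faithfully on their Bass–Serre trees. These trees are taken to be minimal; see the proof of the lemma of [CL1] that is quoted as [CL2, Lemma 3.1]. They treat two factors in [CL1]. The main theorem of [CL2], Theorem 3.20, is Theorem 1 for full subdirect products of finitely generated groups in $\mathcal G$. (The series there is constructed inside $M_k$, and we read its maximality clause accordingly.) I know of no other proof of that theorem.

The argument of [CL2] starts from the structure theory of [CL1] and from virtual HNN splittings obtained by separability. It then uses a spectral sequence, Bieri–Neumann–Strebel–Renz invariants, a residual finiteness criterion for HNN extensions, and a long series of commutator computations in order to apply Hall's nilpotence criterion.

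### What is new

The proof below uses no result of [CL1] or [CL2], and none of the tools just listed. It needs only basic Bass–Serre theory, the three subgroup lemma, and the fact that the radical of an ideal is the intersection of the primes containing it.

The main new step is Lemma 3 together with Proposition 4. In an induction on the number of factors, the obstruction to nilpotence is a module shared by two factors. Each of the two factors supplies an annihilator of this module, which is a product of terms $x-1$ with $x$ in an edge group. Together these two annihilators force the action to be virtually nilpotent.

The theorem obtained is also more general. Separability is not needed, so factors such as $BS(2,3)$, which are asked about in [CL1], are allowed. Vertex groups may have torsion, and finite presentability can be weakened to type $FP_2$.

Several ideas are borrowed.

- Lemma 6 combines Miller's use of commuting factors [Mi] with the approximation of splittings by Bieri and Strebel [BS].
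- The passage from trees to double cosets appears in [BHMS] and [CL1], and the case division in Lemma 2 follows [CL1].
- Connected commuting graphs are a familiar tool in the study of BNS invariants; see [KMM].

The proof occupies Sections 2–4. Section 5 contains complements that the proof does not use.

**Notation.** We write $H'$ for the derived subgroup, $Z(H)$ for the centre, and $\gamma_cH$ for the lower central series, with $\gamma_1H=H$. We write $[U,{}_rH]=[U,H,\dots,H]$, with $r$ copies of $H$.

## 2. Nets

A *net* in a group is a non-empty union $X$ of finitely many conjugacy classes whose commuting graph is connected. That is, any two elements of $X$ are joined by a finite sequence in $X$ in which consecutive terms commute.

The image of a net in a quotient group is a net. If $H$ is a normal subgroup of finite index dividing $m$, then $\{x^m:x\in X\}$ is a net in $H$.

The example that matters is the following. Let a group act cocompactly on a tree having at least one edge, with abelian vertex stabilisers and cyclic edge stabilisers. Then *the generators of the edge stabilisers form a net*, because the stabilisers of adjacent edges commute. This is our only use of the hypothesis on vertex stabilisers.

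**Lemma 2.** *Let $Q$ be a group with nets $X$ and $Y$ such that*

$$\langle x\rangle\backslash Q/\langle y\rangle\ \text{ is finite for all }x\in X,\ y\in Y. \tag{1}$$

*Then $Q$ is virtually abelian.*

*Proof.* If an element of $X\cup Y$ has finite order, then $Q$ is virtually cyclic by (1). So assume that they all have infinite order. We use the following observation.

$(*)$ *A subgroup $V$ has finite index if it contains a non-trivial power of some element of $X$ and a non-trivial power of every element of $Y$.*

Indeed, for $y\in Y$ the set $V\backslash Q/\langle y\rangle$ is finite by (1). Each double coset $Vg\langle y\rangle$ is a finite union of cosets of $V$, because $V$ contains a non-trivial power of $gyg^{-1}\in Y$.

Suppose first that two commuting elements $x_1,x_2\in X$ generate a subgroup $V\cong\mathbb Z^2$. For each $y\in Y$, two distinct powers of $x_2$ lie in the same double coset of $\langle x_1\rangle$ and $\langle y\rangle$. Thus $x_2^k=x_1^ax_2^ly^b$ with $k\ne l$, and so $1\neq y^b\in V$. By $(*)$, $V$ has finite index. The same argument applies with $X$ and $Y$ exchanged.

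Otherwise, by connectedness, any two elements of $X$ have a common non-trivial power, and so do any two elements of $Y$. Fix $x\in X$ and $y\in Y$. The subgroup

$$D=\bigcup_{p\ge1}C_Q(x^p)$$

does not depend on the choice of $x\in X$, so it is normal.

We claim that $D\cap\langle y\rangle\ne1$. If not, then $D\cap\langle x\rangle d\langle y\rangle=\langle x\rangle d$ for every $d\in D$, so $m=|D:\langle x\rangle|$ is finite by (1). The $m!$-th powers of the elements of $D$ then generate a non-trivial subgroup of $\langle x\rangle$ that is normal in $Q$. This subgroup is infinite cyclic, so $y^2$ centralises it. Hence $y^2\in D$, a contradiction.

Thus $x^p$ and $y^q$ commute for some $p,q\ge1$. The abelian group $\langle x^p,y^q\rangle$ has finite index by $(*)$. ∎

For any group $Q$, conjugation makes $Q'/Q''$ and $Z(Q')$ into modules over the commutative ring $\mathbb Z[Q/Q']$.

**Lemma 3.** *Let $Q$ be a finitely generated group with a net $X$, and suppose that $[\gamma_cQ,Q']=1$ for some $c$. Put*

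$$f=\prod(\bar x-1)\in\mathbb Z[Q/Q'],$$

*where $\bar x$ runs over the image of $X$ in $Q/Q'$, which is finite. Then some power of $f$ annihilates $Z(Q')$.*

*Proof.* Let $P/Q''$ be the submodule of $Q'/Q''$ consisting of the elements killed by some power of $f$. Put $\Gamma=Q/P$, and regard $X$ as a net in $\Gamma$. Then $f$ acts injectively on $\Gamma'=Q'/P$, and hence so does each factor $\bar x-1$. In other words,

$$C_\Gamma(x)\cap\Gamma'=1\quad\text{for all }x\in X.$$

In particular each $C_\Gamma(x)$ is abelian, so commuting elements of $X$ have the same centraliser. By connectedness, all elements of $X$ have the same centraliser $C$, which is therefore normal. Hence $[\Gamma',x]\le\Gamma'\cap C=1$ for $x\in X$. This gives $\Gamma'\le C$, and so $\Gamma'=1$.

Thus $P=Q'$. The module $Q'/Q''$ is finitely generated, by the commutators of a finite generating set of $Q$. So a single power $f^k$ annihilates it, and $f^k$ maps $Z(Q')$ into $Z(Q')\cap Q''$.

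For normal subgroups $U,V$ of $Q$, the three subgroup lemma gives $[[U,V],Q]\le[[U,Q],V]\,[U,[V,Q]]$. Applying this $2c$ times, we get

$$[Q'',{}_{2c}Q]\le\prod_{p+q=2c}[\gamma_{p+2}Q,\gamma_{q+2}Q]\le[\gamma_cQ,Q']=1,$$

where $p,q\geq 0$. Since $f$ lies in the augmentation ideal, $f^{2c}$ annihilates $Z(Q')\cap Q''$. Therefore $f^{k+2c}$ annihilates $Z(Q')$. ∎

## 3. The induction

Call two normal subgroups $A,B$ of a group $S$ *transverse* if $S/A$ and $S/B$ have nets whose images $X$ and $Y$ in $S/AB$ satisfy (1). This property persists when $A$ and $B$ are replaced by larger normal subgroups. By Lemma 2, it implies that $S/AB$ is virtually abelian.

**Proposition 4.** *Let $A,B,K$ be normal subgroups of a finitely generated group $S$, with $A$ and $B$ transverse. If $S/AK$ and $S/BK$ are virtually nilpotent, then so is $S/A(B\cap K)$.*

*Proof.* Put $R=(A\cap K)(B\cap K)$. Then $AR=A(B\cap K)$, and the modular law gives $AR\cap K=R=BR\cap K$. After passing to $S/R$ we may therefore assume that

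$$A\cap K=B\cap K=1,$$

and we must show that $S/A$ is virtually nilpotent. Note that $AB$ now centralises $K$.

Choose a normal subgroup $H$ of finite index $m$ in $S$, and an integer $c$, such that

$$H'\le AB\qquad\text{and}\qquad\gamma_cH\le AK\cap BK.$$

The normal subgroup $M=K\cap H'$ is central in $H'$. Conjugation makes it a $\mathbb ZW$-module, where $W=HAB/AB$ is a finitely generated abelian group. Let $\mathfrak a\subseteq\mathbb ZW$ be its annihilator, and let $X,Y\subseteq S/AB$ be as in the definition of transversality.

The group $Q=HA/A$ has a net consisting of the $m$-th powers of the elements of the given net in $S/A$. It satisfies $[\gamma_cQ,Q']=1$, because $[AK,AB]\le A$. Since $M\cap A=1$, the group $M$ embeds $H$-equivariantly in $Z(Q')$. By Lemma 3, $\mathfrak a$ contains a product of elements $x^m-1$ with $x\in X$. By symmetry, it also contains a product of elements $y^m-1$ with $y\in Y$.

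Hence every prime ideal containing $\mathfrak a$ contains some $x^m-1$ and some $y^m-1$. It then contains $w-1$ for all $w\in\langle x^m,y^m\rangle$. There are only finitely many subgroups $\langle x^m,y^m\rangle$, since nets in the abelian group $W$ are finite. Each has finite index in $W$ by (1). Let $W_0$ be their intersection.

The ideal generated by $\{w-1:w\in W_0\}$ is finitely generated and lies in the radical of $\mathfrak a$, so its $r$-th power lies in $\mathfrak a$ for some $r$. This says that $[M,{}_rH_0]=1$, where $H_0$ is the preimage of $W_0$ in $H$. Finally,

$$\gamma_cH_0\le AK\qquad\text{and}\qquad[K,H_0,H_0]\le[K\cap H,H]\le M.$$

Therefore $\gamma_{c+2+r}H_0\le A$. As $H_0$ has finite index in $S$, the proof is complete. ∎

**Corollary 5.** *Let $A_1,\dots,A_n$, with $n\ge2$, be pairwise transverse normal subgroups of a finitely generated group $S$. Then $S/A_1(A_2\cap\dots\cap A_n)$ is virtually nilpotent.*

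*Proof.* For $n=2$, use Lemma 2. For $n>2$, put $K=A_3\cap\dots\cap A_n$. By induction, $S/A_1K$ and $S/A_2K$ are virtually nilpotent. Apply Proposition 4. ∎

## 4. Trees, and the proof of Theorem 1

We use two standard facts about a group $H$ acting on a tree; see [Se, §I.6] and [Ba, §7].

- **(T1)** If $H$ contains a hyperbolic element, then the union of the axes of its hyperbolic elements is the smallest $H$-invariant subtree. If $H$ is also finitely generated, this subtree has finitely many $H$-orbits of edges.
- **(T2)** If $H$ contains no hyperbolic element, then it fixes a vertex or a unique end. If $H$ is also finitely generated, it fixes a vertex.

We need two consequences of (T1). First, if $H$ acts minimally, then so does any normal subgroup containing a hyperbolic element, because its smallest invariant subtree is $H$-invariant. Second, an elliptic element that commutes with a hyperbolic element $t$ fixes the axis of $t$ pointwise, because its fixed subtree is $\langle t\rangle$-invariant.

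The next lemma is the only place where finite presentability is used.

**Lemma 6.** *Let a finitely presented group $S$ act on a tree, and let $e$ be an edge on the axis of a hyperbolic element $t\in S$. Let $N$ be the normal closure of an element $a$ of the stabiliser $S_e$. If $t$ centralises $N$, then $N$ lies in a finitely generated subgroup of $S_e$.*

*Proof.* Collapse all edges outside the orbit of $e$. This expresses $S$ as an amalgam or HNN extension over $S_e$, and $t$ is still hyperbolic. For each finitely generated subgroup $F\le S_e$ containing $a$, let $S(F)$ be the amalgam or HNN extension with the same vertex groups, but with the edge group cut down to $F$. There are natural surjections $\pi\colon S(F)\to S$, and $S$ is the direct limit of the groups $S(F)$.

Take a finite presentation of $S$ with $a$ among the generators. Lift the generators to $S(\langle a\rangle)$, lifting $a$ to the element $a$ of the edge group. The finitely many relators become trivial in some $S(F)$. We obtain a homomorphism $\sigma\colon S\to S(F)$ with $\pi\sigma=\mathrm{id}$ and $\sigma(a)\in F$.

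Consider the Bass–Serre tree of $S(F)$. The element $\sigma(t)$ is hyperbolic, since $\pi$ sends elliptic elements to elliptic elements. The group $\sigma(N)$ is generated by conjugates of $\sigma(a)$ that commute with $\sigma(t)$. These are elliptic, so $\sigma(N)$ fixes the axis of $\sigma(t)$ pointwise and hence lies in a conjugate of $F$. Applying $\pi$, and using that $N$ is normal, we get $N\le F$. ∎

One degenerate case remains. It occurs, for example, in $BS(1,2)$.

**Lemma 7.** *Let a finitely generated group $H$ act minimally on a tree with cyclic edge stabilisers. If $N\lhd H$ acts non-trivially and contains no hyperbolic element, then $H/N$ is virtually cyclic.*

*Proof.* The fixed set of $N$ is $H$-invariant, so it is empty by minimality. By (T2), $N$ fixes a unique end $\xi$, and hence $H$ fixes $\xi$. Signed translation length towards $\xi$ is a homomorphism $H\to\mathbb Z$, whose kernel $E\ge N$ is the set of elliptic elements. It is non-zero by (T2). So $H=E\rtimes\langle t\rangle$, where $t$ translates towards $\xi$.

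Let $C$ be the stabiliser of an edge on the axis of $t$. An elliptic element fixes the ray from any of its fixed points to $\xi$, so $E$ is the ascending union of the cyclic groups $t^kCt^{-k}$ for $k\ge0$. Since $N$ is non-trivial and normal, it meets $C$ non-trivially. The images of the groups $t^kCt^{-k}$ in $H/N$ are therefore finite and of the same order, so they coincide. Thus $E/N$ is finite. ∎

**Proof of Theorem 1.** If $n=1$ then $L=G$, so let $n\ge2$. The group $S$ acts minimally on each $T_i$ through its projection to $G_i$. Let $A_i\lhd S$ be the preimage of $L_i$ under this projection, so that $S/A_i\cong G_i/L_i$. The tree $T_i$ has an edge, and the action is cocompact by (T1) and (T2). So the generators of the edge stabilisers form a net in $G_i$, and their images form a net in $S/A_i$.

*We claim that $A_i$ and $A_j$ are transverse for $i\ne j$.* If $S/A_i$ is virtually cyclic, take instead as its net the generators of a normal cyclic subgroup of finite index; then (1) is clear. The same applies to $S/A_j$. By Lemma 7, we may therefore assume that $L_i$ and $L_j$ contain elements that are hyperbolic on $T_i$ and $T_j$ respectively.

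Let $a\in L_j$ be hyperbolic on $T_j$, and let $N\le L_j$ be its normal closure in $S$. Then $N$ acts minimally on $T_j$, acts trivially on $T_i$, and commutes with $L_i$. Let $e$ be any edge of $T_i$. Since $L_i$ acts minimally on $T_i$, the edge $e$ lies on the axis of some $t\in L_i$. Lemma 6 gives a finitely generated group $F$ with $N\le F\le S_e$.

The group $F$ acts minimally on $T_j$ because $N$ does. By (T1), it has finitely many orbits of edges there. Consequently

$$S_e\backslash S/S_{e'}\ \text{ is finite for all edges $e$ of $T_i$ and $e'$ of $T_j$.}$$

Passing to $S/A_iA_j$ gives (1), which proves the claim.

If $s\in S$ has its $j$-th coordinate in $L_j\le S$ for all $j\ne1$, then its first coordinate lies in $S\cap G_1=L_1$. Thus $A_2\cap\dots\cap A_n\le A_1$. By Corollary 5, $G_1/L_1\cong S/A_1$ is virtually nilpotent. By symmetry so is every $G_i/L_i$, and hence so is $G/L$.

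For the series, choose a finite-index subgroup $G_0\ge L$ of $G$ with $G_0/L$ nilpotent, and put $M_0=S\cap G_0$. The finitely generated nilpotent group $G_0/L$ satisfies the maximal condition on subgroups. So we can choose $M_j$ maximal among the subgroups of $G_0$ in which $M_{j-1}$ is normal with abelian quotient. A proper subgroup of a nilpotent group is properly contained in its normaliser, so $M_j\ne M_{j-1}$ unless $M_{j-1}=G_0$. The series therefore reaches $G_0$. ∎

## 5. Complements

### 5.1. Type $FP_2$

Theorem 1 holds if $S$ is only of type $FP_2$. Only Lemma 6 needs adjusting, and we use the device of [BS].

Write $S=P/R$ with $P$ finitely presented and $R$ perfect; this characterises type $FP_2$ (see [JL, Lemma 4.3]). The proof of Lemma 6 lifts $P\to S$ to a homomorphism $\sigma\colon P\to S(F)$ that sends a preimage of $a$ into $F$. The kernel of $\pi$ acts freely on the Bass–Serre tree of $S(F)$, so it is free. Its perfect subgroup $\sigma(R)$ is therefore trivial. Thus $\sigma$ descends to $S$, and the rest of the proof is unchanged.

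### 5.2. Right-angled Artin groups

The coherent right-angled Artin groups of dimension at most two are those defined by finite forests.

**Corollary 8.** *Let $S$ be a finitely presented subdirect product of right-angled Artin groups $G_1,\dots,G_n$ defined by finite forests. Suppose that $L_i$ is not central in $G_i$ whenever $G_i$ is non-abelian. Then $G/L$ is virtually nilpotent.*

*Proof.* Subdividing the forest gives a splitting of $G_i$ with vertex groups $\langle v\rangle$ and $\langle v,w\rangle$ for adjacent generators $v,w$. The edge groups have the form $\langle v\rangle$, together with trivial edge groups joining the components. If $G_i$ is non-abelian, the minimal subtree has an edge. The kernel of the action on it is a normal subgroup contained in some $\langle v\rangle$. It meets $G_i'$ trivially, so it is central.

Let $\bar S$ be the projection of $S$ to the product of the non-abelian factors. It is finitely presented, because the kernel of $S\to\bar S$ is finitely generated abelian. Put $\bar L_i=\bar S\cap G_i\ge L_i$. By Theorem 1, $G_i/\bar L_i$ is virtually nilpotent for each non-abelian factor. Since $[\bar L_i,G_i]\le L_i$, so is $G_i/L_i$. For the abelian factors there is nothing to prove. ∎

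For full $S$, the hypothesis is automatic except for factors $F_k\times\mathbb Z$ with $F_k$ free of rank $k\ge2$. For those factors it is needed, although the statement in the introduction of [CL2] omits it. For example, $\{((g,p),(g,q))\}\le(F_2\times\mathbb Z)^2$ is finitely presented, full and subdirect, but has $G/L\cong F_2\times F_2$.

### 5.3. "Nilpotent" cannot be replaced by "abelian", even for type $F_\infty$

Consider the group of Burns, Karrass and Solitar [BKS]:

$$\Gamma=\langle t,b\mid[[t,b],t]=1\rangle=\langle a,t,b\mid[a,t]=1,\ b^{-1}tb=ta\rangle.$$

It is an HNN extension of $\mathbb Z^2$ over $\langle t\rangle$. It acts faithfully on its Bass–Serre tree $T$, since $\langle t\rangle\cap\langle ta\rangle=1$. Also $\Gamma=F\rtimes\langle t\rangle$, where $F$ is free on $a,b$.

To see that $\Gamma\in\mathcal G$, let $C\le\Gamma$ be cyclic and $g\notin C$. The set $gC\cap F$ is empty or a non-trivial coset of $C\cap F$. Cyclic subgroups of free groups are separable, so this set misses some characteristic finite-index subgroup $F_0$ of $F$. Then $g$ is separated from $C$ in the virtually cyclic group $\Gamma/F_0$, and hence in a finite quotient.

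Let $\mathcal H=\langle u,v\rangle$ be the integer Heisenberg group, with centre generated by $z=[u,v]$. Define $\alpha,\beta,\delta\colon\Gamma\to\mathcal H$ by sending $(t,b)$ to $(u,v)$, $(v,u)$ and $(z,1)$ respectively. Let $\Gamma^3$ act on the set $\mathcal H$ by

$$(g_1,g_2,g_3)\cdot h=\alpha(g_1)\,h\,\beta(g_2)^{-1}\delta(g_3),$$

and let $S$ be the stabiliser of $1$. Since $\alpha$ and $\beta$ are onto, $S$ is subdirect. It is full, with $L_1=\ker\alpha$, $L_2=\ker\beta$ and $L_3=\ker\delta$.

The subgroup $\langle t\rangle^3$ acts transitively on $\mathcal H$, so $\Gamma^3=S\langle t\rangle^3$. Hence $S$ acts transitively on the $3$-cubes of the contractible complex $T^3$. The cell stabilisers are finitely generated abelian. A group acting cocompactly on a contractible complex with cell stabilisers of type $F_\infty$ is of type $F_\infty$ [Br], so $S$ is of type $F_\infty$. But $\Gamma/L_1\cong\mathcal H$ is not virtually abelian.

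This example shows that the supplementary result [CL2, Theorem 4.1] does not hold for the whole class $\mathcal G$. That result says that a full subdirect product of type $FP_n$ is virtually normal with abelian quotient, which would make $\Gamma/L_1$ virtually abelian.

The same group contradicts [CL2, Lemma 3.18], which is used in the proof of the main theorem there. That lemma would give a finite-index subgroup of $\Gamma$ with derived subgroup $F'\le\ker\alpha$. By Theorem 1, the main theorem of [CL2] is nevertheless true.
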